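# Chiral-glass order without spin-glass order in a periodic three-dimensional Heisenberg spin glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spin and chiral orderings are studied rigorously in an isotropic Heisenberg spin glass on a periodic three-dimensional lattice. The interactions are bilinear and of finite range. The unit cells are identical, and all couplings between cells are independent and symmetric. For a suitable cell, spin correlations decay exponentially at every positive temperature, while the chiral Edwards–Anderson order parameter is close to one in an interval of positive temperatures. In that interval the chiral-overlap distribution has a central peak and two side peaks. The equilibrium chirality autocorrelation stays on a plateau, whereas the spin autocorrelation decays to zero.

## 1. Introduction

Glassy order is difficult to establish by simulation, because the slow relaxation that signals it also limits the sizes that can be equilibrated. Heisenberg spin glasses add a second difficulty. Their symmetry group is $O(3)=SO(3)\times Z_2$, and its two factors need not be broken together. Kawamura [1] proposed that the $Z_2$ factor, detected by the scalar chirality, can be broken alone.

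Kawamura and Hukushima [2] reported three pieces of Monte Carlo evidence for this proposal in the nearest-neighbor Gaussian model. The spin autocorrelation decayed at all temperatures studied. The chirality autocorrelation developed a plateau below $T\simeq0.16J$. The chiral-overlap distribution had a central peak between two side peaks. Later simulations found a nonzero spin-glass transition temperature, and they disagree on whether it equals the chiral one [3,4] or lies slightly below it [5,6].

Rigorous results are much scarcer. Ising spin-glass order has been proved on the Migdal–Kadanoff lattice [7] and for long-range chains [8], but its existence in the finite-dimensional Edwards–Anderson model is open [9]. We know of no published proof of chiral-glass order in a periodic short-range Heisenberg model with symmetric disorder. Reversing a spin reverses a chirality, so such disorder leaves no hidden ferromagnetic order for the chiralities to adopt.

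In this article we prove that all three features reported in [2] occur in such a model, with $T_{\rm SG}=0<T_{\rm CG}<\infty$. The unit cell is large and specially built. We therefore do not decide the question for the nearest-neighbor model.

The cell is arranged so that its chiralities imitate a lattice random energy model, of the kind introduced in [10] and studied nonrigorously in three dimensions in [11]. The main work is a Peierls argument for that model. It uses the coarse-graining idea of Fisher, Fröhlich and Spencer [12] and of Ding and Zhuang [13]. It also uses the log-concavity of Gaussian disorder given a Gibbs sample, which appears for mean-field models in [14,15].

## 2. Model

Identical cells of three-component unit spins occupy the sites of the torus $\mathbb T=(\mathbb Z/L\mathbb Z)^3$. Here $L\ge64$ is a power of two and $N=L^3$. The Hamiltonian is
$$\mathcal H=\sum_x\mathcal H_{\rm cell}(x)-\epsilon\sum_{\langle xy\rangle}\sum_jJ_{xy,j}\,\mathbf S_{x,j}\cdot\mathbf S_{y,j}.\tag{2.1}$$
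The $J_{xy,j}$ are independent standard Gaussian variables conditioned on $|J|\le1$. The nonrandom term $\mathcal H_{\rm cell}$ is a sum of squares of linear combinations of spins, so it is an isotropic bilinear exchange up to a constant. It is assembled as follows.

A *frame* consists of three axes $\mathbf S_1,\mathbf S_2,\mathbf S_3$ and three auxiliary spins, with energy
$$\Lambda\sum_{i<j}|\mathbf S_i+\mathbf S_j-\sqrt2\,\mathbf S_{ij}|^2 .$$
Its ground states have orthonormal axes, and its chirality is $\chi=\mathbf S_1\cdot(\mathbf S_2\times\mathbf S_3)$.

A *joint* between two frames contains nine further spins and has energy
$$K\sum_{i=1}^3\Big|\mathbf S_i-\mathbf S_i'-\tfrac16(\mathbf W_{i1}+\mathbf W_{i2}+\mathbf W_{i3})\Big|^2,\qquad K\le\Lambda .$$
It permits small relative rotations at no cost, but not reflections. A *tube* is a chain of $\ell$ joints passing through $\ell-1$ new frames. In a *reversed* tube, $\mathbf S'_i$ is replaced by $-\mathbf S_i'$ in the last joint.

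The *main frames* of a cell are a center $0$, selectors $a=1,\dots,Q$, and the frames of its ports. For each of the six faces and each ordered pair $(a,a')$ there are $n_1$ odd ports and $n_2$ even ports, said to belong to selector $a$. An odd port is one frame $F$. An even port consists of two frames $F,F'$ and a helper frame $F''$.

Assign an Ising variable $t_F$ to each main frame, put $z_F=(1+t_0t_F)/2$, and consider
$$\Big(\sum_az_a-1\Big)^2+\sum_{\rm odd}z_a(1-z_F)+\sum_{\rm even}\Big[z_a(z_F+z_{F'}-2z_{F''})+3\big(3z_{F''}+z_Fz_{F'}-2z_{F''}z_F-2z_{F''}z_{F'}\big)\Big].\tag{2.2}$$
Four times (2.2) equals ${\rm const}-\sum I_{FF'}t_Ft_{F'}$ with integers $I_{FF'}$. Join each pair of main frames by $|I_{FF'}|$ tubes, reversed if $I_{FF'}<0$. This completes the cell.

In a ground state of (2.2), exactly one selector is *active*, meaning $z_a=1$, and every helper has $z_{F''}=z_Fz_{F'}$. The odd ports of the active selector have $t_F=t_0$, and its even ports have $t_F=t_{F'}$. The port variables are otherwise free.

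The $j$-th port $(a,a')$ of a cell faces the $j$-th port $(a',a)$ of the same type in the neighboring cell. Corresponding frames, helpers excluded, are linked by three random bonds between corresponding axes. These are the bonds in (2.1).

Let $\chi_x$ be the chirality of the center of cell $x$. Write $\langle\cdot\rangle$ and $[\cdot]$ for thermal and disorder averages, and $\langle\cdot\rangle_B$ for the conditional average given all spins outside a box $B$ of cells. Define
$$q^{\rm EA}_{\rm CG}=\inf_{B\ni0}\liminf_{L\to\infty}\big[\big\langle\langle\chi_0\rangle_B^2\big\rangle\big],\qquad q_\chi=\frac1N\sum_x\chi^{(1)}_x\chi^{(2)}_x ,$$
where $(1),(2)$ are independent replicas. The first quantity is the chiral self-overlap of the pure states.

For equilibrium heat-bath dynamics, with each spin updated at rate one, put $C_\chi(t)=[\langle\chi_0(0)\chi_0(t)\rangle]$. For any fixed spin $i$, put $C_s(t)=[\langle\mathbf S_i(0)\cdot\mathbf S_i(t)\rangle]$.

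**Theorem.** *There is an absolute constant $m_0>0$ such that, for every $\delta>0$, the cell and $\epsilon$ can be chosen with the following properties.*

*(a) For every $T>0$, every $L$, all couplings, all spins outside $B$, and spins $i,j$ in cells $x,y$,*
$$|\langle\mathbf S_i\cdot\mathbf S_j\rangle|\le Ce^{-|x-y|},\qquad|\langle\mathbf S_i\rangle_B|\le Ce^{-{\rm dist}(x,B^c)},$$
*with $C$ independent of $T$. Moreover $\sup_LC_s(t)\to0$ as $t\to\infty$.*

*(b) For $T$ in an open interval containing $1$, we have $q_{\rm CG}^{\rm EA}\ge1-\delta$, and $\liminf_LC_\chi(t)\ge1-\delta$ for every $t$. At high temperature $q_{\rm CG}^{\rm EA}=0$.*

*(c) For $T$ in the same interval and $L$ large, the disorder-averaged law of $q_\chi$ gives weight at least $m_0$ to $[-\delta,\delta]$. It gives weight at least $1/4$ to each of $[1-\delta,1]$ and $[-1,-1+\delta]$, and at most $\delta$ to the rest.*

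## 3. Equilibrium properties

### 3.1. Absence of spin-glass order

Let $w(F,F')$ be the Boltzmann weight of a tube with given end frames, after integration over its interior.

**Lemma 1.** *There are absolute constants $C,c>0$ such that, for large $\ell$,*
$$\big|\log w(F,gF')-\log w(F,F')\big|\le Ce^{-c\ell}$$
*for all $g\in SO(3)$, all $F,F'$, all $T>0$ and all $K\le\Lambda$.*

*Proof.* Integrating out the $\mathbf W$'s gives a joint the weight $\prod_ih(\mathbf S_i-\mathbf S_i')$. Here $h$ is the convolution of a Gaussian of variance $T/2K$ with the density of $(\mathbf W_1+\mathbf W_2+\mathbf W_3)/6$. That density is bounded, is supported in $|v|\le1/2$, and is constant on $|v|\le1/6$.

Suppose first that $K/T$ exceeds a large absolute constant. Then:

- $h\le C$ everywhere, and $h\ge c$ on $|v|\le1/8$;
- $h\ge e^{-CK/T}$ on $|v|\le2$, and $h\le e^{-cK/T}$ on $|v|\ge1$.

Call a frame *regular* if its axes are within $1/100$ of an orthonormal triple. Under the normalized Gibbs measure of one frame, irregular frames have probability at most $e^{-cK/T}$. Call a joint *good* if its two frames are regular and have the same handedness. Regular frames of opposite handedness have $|\mathbf S_i-\mathbf S'_i|\ge1$ for some $i$.

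Keeping all interior frames near one fixed triple shows that $w\ge c^\ell e^{-CK/T}$. Configurations in which fewer than half of the interior joints are good contribute at most $C^\ell e^{-cK(\ell-2)/4T}$. Their relative weight is therefore at most $e^{-\ell}$, whatever the end frames.

Now rotate each interior frame by an independent Haar element of $SO(3)$. This preserves the integral and the goodness of each joint. For fixed unrotated frames, the dependence on $g$ is proportional to a convolution $f_1*\dots*f_\ell(g)$ of probability densities.

For a good joint, $f_i\le C$, and $f_i\ge c$ on a ball of fixed radius. Convolution with such an $f_i$ has norm at most $1-c$ on mean-zero functions in $L^2(SO(3))$. Using two good factors to pass from $L^2$ to $L^\infty$ gives $\|f_1*\dots*f_\ell-1\|_\infty\le Ce^{-c\ell}$.

If $K/T$ is bounded, every $f_i$ lies between two positive constants, and the last step applies directly. ∎

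Write $w=w_0(1+\vartheta)$, where $w_0=\min_gw(F,gF')$. Then $w_0$ is invariant under separate rotations of the two ends, and $0\le\vartheta\le Ce^{-c\ell}$. As in the Edwards–Sokal representation [16], declare each tube open with conditional probability $\vartheta/(1+\vartheta)$. A tube containing an observed spin is always declared open.

Treat each linked pair of port frames as one vertex, and every other main frame as one vertex. Given the open tubes, any cluster that does not touch the fixed spins can be rotated on its own. Hence $\langle\mathbf S_i\cdot\mathbf S_j\rangle$ and $\langle\mathbf S_i\rangle_B$ are bounded by connection probabilities. The degree of this graph does not depend on $\ell$. Counting paths proves the static part of (a) for large $\ell$.

### 3.2. Reduction to chiral labels

The *label* of a cell is $\sigma_x=(\tau_x,a_x)$. Here $\tau_x={\rm sgn}\,\chi_x$, and $a_x$ is the selector whose chirality has the largest product with $\chi_x$. Ties have probability zero.

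Inverting a cell, or permuting its selectors, changes its label and preserves the law of the couplings. We call these operations *relabelings*. They act transitively at each site separately.

A *table* on an edge $e=xy$ is a function of the *entry* $(\tau_x\tau_y,a_x,a_y)$. Put $\kappa=\log2Q$ and $b=M\sqrt\kappa$, where $M$ is a constant fixed later.

**Lemma 2.** *Given $Q$, $M$ and $\eta>0$, the other parameters can be chosen so that, for $T$ near $1$, the labels have the law*
$$P_J(\sigma)=\frac{e^{\Psi(\sigma)}}Z,\qquad\Psi=\sum_eU_e+\sum_X\Phi_X .$$
*Here $U_e$ is a table depending on the couplings $J_e$ of the edge $e$. The sets $X$ are connected, and $\Phi_X$ depends only on labels and couplings inside $X$. All terms are covariant under relabelings and lattice symmetries. Moreover:*

1. *$|\nabla_{J_e}U_e|\le Cb$, and the Hessian of $\Psi$ in $J$ has norm at most $1/4$.*
2. *$U_e$ can be coupled to a table $\Gamma_e$ of independent $N(0,b^2)$ entries so that $\Delta_e=\max|U_e-\Gamma_e|$ satisfies $\mathbb Ee^{\kappa\Delta_e/\eta}\le2$.*
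3. *$\sum_{X\ni x}e^{\kappa|X|}\|\Phi_X\|\le\eta$, where the norm is the supremum of the value and the first two derivatives.*
4. *$[\langle|\chi_x-\tau_x|\rangle]\le\eta$.*

*Proof.* Take $T=1$. In an *ideal* cell the main frames are orthonormal, their handedness variables are uniform on the ground states of (2.2), and their orientations are independent and Haar distributed. Given the label, the ports of an ideal cell are independent.

Averaging over orientations gives a link between frames of handedness $t,t'$ the weight $A(J)(1+\lambda(J)tt')$. The function $\lambda$ is odd in each of the three couplings. Since $\int_{SO(3)}R_{11}R_{22}R_{33}\,dR=1/6$,
$$\lambda=\epsilon^3J_1J_2J_3\big(\tfrac16+O(\epsilon^2)\big).$$

Now average over the free port variables. Apart from label-independent factors, only ports whose selectors are active on both sides contribute. The resulting entry is
$$U_e=\sum_{j\le n_1}\log(1+\tau_x\tau_y\lambda_j)+\sum_{j\le n_2}\log(1+\lambda'_j\lambda''_j)-{\rm const},$$
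where the constant centers it.

Let $v=\mathbb E\lambda^2$, $n_1=\lfloor b^2/2v\rfloor$ and $n_2=\lfloor b^2/2v^2\rfloor$. As $\epsilon\to0$, the entries converge jointly to $b(\tau_x\tau_yg_{aa'}+g'_{aa'})/\sqrt2$ with independent standard Gaussians $g,g'$. The limiting entries are thus independent $N(0,b^2)$ variables. Hoeffding's inequality gives uniform sub-Gaussian tails, so a Skorokhod coupling yields property 2. The gradient is $O(b)$, and the Hessian is block diagonal with blocks $O(\epsilon^3)$. Fix a small $\epsilon$.

Next consider an isolated actual cell, and let $\Lambda\to\infty$, then $K\to\infty$, then $\ell\to\infty$. In the first limit the frames become orthonormal. By Lemma 1, each tube weight is then $e^{\pm K'tt'}$ up to a constant and a factor $e^{O(e^{-c\ell})}$. The bounds on $h$ show that $K'\to\infty$ as $K\to\infty$. The law of the main frames therefore converges weakly to the ideal one. Since the bonds between cells are bounded, property 4 follows.

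Given the label, write the law of the port spins as the ideal law plus a signed measure. By weak convergence, this measure integrates every monomial of degree $d$ in the spin components to at most $\eta_02^d$ in modulus, with $\eta_0$ arbitrarily small. The Boltzmann factor of an edge is a series of monomials whose coefficients remain summable with weight $2^d$. This holds uniformly for $J_e$ in a complex neighborhood of its range.

Expand in the set of cells that carry the signed measure. The ideal faces are independent, so the expansion factorizes over connected sets $Y$, with weights at most $(C'\eta_0)^{|Y|}$. The constant $C'$ depends only on parameters already fixed. The Kotecký–Preiss theorem [17] writes the logarithm of this polymer sum as $\sum_X\Phi_X$, where $X$ is the support of a cluster together with its neighbors. For small $\eta_0$, it gives property 3 once Cauchy's estimates are applied. Property 1 follows.

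All the bounds can be met with a margin, so they persist for $T$ near $1$. ∎

From now on $C,c$ are absolute constants. We choose $M$ large, then $Q$ large, then $\eta$ small. Let $\mathbb P,\mathbb E$ refer to the joint law of couplings and labels, and put
$$p=N^{-1}\mathbb E\log Z,\qquad u=\mathbb EU_e,\qquad s=N^{-1}H(\sigma|J),$$
where $H$ is Shannon entropy. Then $p=3u+\varphi+s$, where $\varphi=\sum_{X\ni0}\mathbb E\Phi_X/|X|$. Three facts will be used repeatedly.

*Concentration.* By relabeling symmetry, $\sigma$ is uniform under $\mathbb P$. Given $\sigma$, the couplings have density proportional to $e^{-|J|^2/2+\Psi(\sigma)}/Z$ on a cube. The Hessian of $\log Z$ is at least $-1/4$, so minus the logarithm of this density has Hessian at least $1/2$. The Bakry–Émery concentration inequality [18] now gives
$$\mathbb P(|f-\mathbb Ef|>t)\le2e^{-t^2/4\mathsf L^2}\tag{3.1}$$
for every relabeling-invariant $f(\sigma,J)$ with $|\nabla_Jf|\le\mathsf L$. The same bound holds for functions of any subset of the independent couplings.

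*Approximate Markov property.* Let $\partial U$ be the edge boundary of $U$. The terms $\Phi_X$ that cross it total at most $\eta|\partial U|$. The labels therefore form a nearest-neighbor Markov field up to factors $e^{O(\eta|\partial U|)}$.

*Entropy inequalities.* For any set $U$ of sites and any set $E$ of edges,
$$H(\sigma_U|\sigma_{U^c},J)\le s|U|\le H(\sigma_U|J),\qquad I(\sigma;J_E)\le(\kappa-s)|E|/3 .\tag{3.2}$$
These inequalities of Han–Shearer type follow from the chain rule in a uniformly random order. One uses lattice symmetry and, for the last one, the independence of the $J_e$. With the approximate Markov property they give
$$H(\sigma_U|\sigma_{U^c},J)\ge s|U|-2\kappa|\partial U| .\tag{3.3}$$

### 3.3. Free energy behind an unused boundary

Fix a set $V$, put $n=|\partial V|$, and let $A$ be the set of its outside neighbors. Thus $n/6\le|A|\le n$. Let $\Psi_V$ collect the terms inside $V$ and the tables on $\partial V$. Let $\Psi^{\rm out}$ collect the terms inside $V^c$. Define
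$$Z_V=\sum_{\sigma'_V}e^{\Psi_V(\sigma'_V,\sigma_A)},\qquad F(V)=\mathbb E[\log Z\mid J_e,\ e\subset V]-\mathbb E\log Z,$$
$$\mathcal R(V)=F(V)+p|V|+un/2 .$$
Let $G(V)$ be the mean of $\log Z_V$ over the boundary tables when these are replaced by independent Gaussian tables. It depends only on the couplings inside $V$.

We will show that $G(V)$ lies far below $\mathcal R(V)$, while the equilibrium value of $\log Z_V$ does not.

**Lemma 3.** *$G(V)\le\mathcal R(V)-M\kappa n/800+C\kappa n$.*

*Proof.* Let $J_{\rm out}$ be the couplings of the $3|V^c|-n/2$ edges inside $V^c$. By (3.2),
$$H(\sigma_{V^c}|J_{\rm out})\ge s|V^c|+(\kappa-s)n/6 .$$
By (3.2) and the approximate Markov property,
$$H(\sigma_{V^c\setminus A}|\sigma_A,J_{\rm out})\le s(|V^c|-|A|)+2\eta n .$$
Subtracting, and using $|A|\ge n/6$,
$$H(\sigma_A|J_{\rm out})\ge\kappa n/6-2\eta n .\tag{3.4}$$
So the outside leaves many choices for $\sigma_A$. We convert this entropy into energy.

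Fix the couplings inside $V$. In $\mathbb E\log Z$, drop the crossing terms $\Phi_X$ and replace the boundary tables by $\Gamma_e$, at cost $2\eta n$. For each boundary edge $xy$ with $x\in V$, replace $\Gamma_e$ further by
$$b\sqrt{1-\theta}\;g_e'(\tau_x\tau_y,a_x)+b\sqrt\theta\;g''_e(a_y),\qquad\sqrt\theta=1/40,$$
with independent standard Gaussians. Variances are unchanged and covariances increase. By the Slepian–Kahane comparison, the expected logarithm can only decrease.

Let $G_\theta$ be the mean free energy of $V$ with only the $g'$ part on its boundary. Bounding by the maximum of $2Q$ Gaussians on each edge gives $G_\theta\ge G(V)-2b\theta\sqrt\kappa\,n$.

We now sample $\sigma_{V^c}$ from its true law given $J_{\rm out}$, but in correlation with $g''$. First draw the signs on $A$. Then draw the $a_y$, $y\in A$, one at a time by an exponential race (compare [19]), as follows.

Let $\pi_a$ be the current conditional law of $a_y$, and let $g_a=g_e''(a)$ for one chosen edge $e$ at $y$. Let $\xi_a$ be minus the logarithm of the normal distribution function at $g_a$, so the $\xi_a$ are independent exponential variables. Choose the $a$ that minimizes $\xi_a/\pi_a$.

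This choice has law $\pi$, and for it $\xi_a=\pi_a\xi$ with $\xi$ an independent exponential variable. The Gaussian tail at $g\ge0$ is at least $ce^{-g^2}$, and the negative part of $g_a$ has mean at most one. Hence
$$\mathbb Eg_a\ge\mathbb E\sqrt{\log(1/\pi_a)}-C\ge H(\pi)/\sqrt{2\kappa}-C .$$
The last step uses $\mathbb E(\log(1/\pi_a)-2\kappa)_+\le1$.

Finally draw the remaining outside labels from their conditional law. By (3.4), the $g''$ terms gain at least $b\sqrt{\theta\kappa}\,n/10$ on average when $\kappa$ is large. Given $J_{\rm out}$ and $g''$, the sample retains entropy at least $s|V^c|-\kappa n$. Also
$$\mathbb E\Psi^{\rm out}=(p-s)|V^c|-un/2+O(\eta n).$$
The Gibbs variational principle now gives
$$pN+F(V)\ge p|V^c|-un/2+G(V)+b\sqrt\kappa\,n\,(\sqrt\theta/10-2\theta)-C\kappa n .$$
Since $b\sqrt\kappa=M\kappa$, this is the claim. ∎

Call a boundary edge $xy$, $x\in V$, *exceptional* for $\sigma'_V$ if $\sigma'_x=\sigma_x$. Let $Z_V^{\ne}$ be the part of $Z_V$ with at most $n/\sqrt\kappa$ exceptional edges.

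**Lemma 4.** *$\mathbb P\big(\log Z_V^{\ne}>G(V)+Cb\kappa^{1/4}n\big)\le Ce^{-\sqrt\kappa\,n}$.*

*Proof.* Let $\Gamma^*$ be the boundary tables $\Gamma$ with the entries used by $\sigma$ replaced by fresh Gaussians. Let $Z_V^*$ be $Z_V$ computed with $\Gamma^*$.

Outside an event of probability $Ce^{-\sqrt\kappa n}$, two bounds hold. First, $\sum_{\partial V}\Delta_e\le n$. Second, by a Gaussian union bound, any $n/\sqrt\kappa$ entries of $\Gamma$ or of the fresh variables, taken on distinct edges, total at most $Cbn$ in absolute value. A nonexceptional edge reads an entry not used by $\sigma$. Hence $\log Z_V^{\ne}\le\log Z_V^*+Cbn$.

Let $\widetilde{\mathbb P}$ be the joint law of the model with boundary tables $\Gamma$ and without the crossing terms $\Phi_X$. On $\{\sum\Delta_e\le n\}$ we have $d\mathbb P\le e^{3n}d\widetilde{\mathbb P}$.

Under $\widetilde{\mathbb P}$, condition on $\sigma$ and on all disorder except the unused boundary entries. Their density is Gaussian times the reciprocal of a partition function, which decreases in each entry. By Harris's inequality they are stochastically dominated by independent Gaussians. The function $\log Z^*_V$ is increasing and $b\sqrt n$-Lipschitz in the standardized entries. Therefore
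$$\widetilde{\mathbb P}\big(\log Z^*_V>G(V)+2b\kappa^{1/4}n\big)\le e^{-2\sqrt\kappa n}.\qquad∎$$

### 3.4. Free energy behind the equilibrium boundary

A *cut* is a set $V$ such that $V$ and $V^c$ are both nonempty and connected. Call two edges adjacent if they lie on a common plaquette.

Each component of $\partial V$ is then a cocycle mod 2, and no proper nonempty union of components is a coboundary. The first cohomology of the torus has rank three, so there are at most four components. There is only one if $n<L^2$. Consequently at most $C^n$ cuts with $|\partial V|=n$ have a given site $o$ on their smaller side.

Put $\rho=\min(|V|,|V^c|)/n$. Isoperimetry gives $\rho\le C\min(\sqrt n,L)$. Let $2^{k_*}$ be the largest power of two not exceeding $\max(1,\rho/C_0)$, with the absolute constant $C_0\ge1$ chosen so that $2^{k_*}\le L/64$. A *$k$-cube* is a dyadic cube $D$ of side $2^k$, and $3D$ and $5D$ are its concentric enlargements.

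**Lemma 5.** *Every cut has a sequence $V=V_0,V_1,\dots,V_{k_*+1}$, with $V_k$ a union of $k$-cubes, and with the following properties. The last set is $\emptyset$ if $V$ is the smaller side and $\mathbb T$ otherwise. Moreover:*

1. *$V_k\triangle V_{k+1}$ contains at most $Cn4^{-k}$ $k$-cubes.*
2. *$\sum_k2^{-k}|V_{k+1}\setminus V_k|\le Cn$.*
3. *For given $n$ and $o$, the set $V_k$ takes at most $\exp(C(k+1)n4^{-k}+C\log n)$ values.*

*Proof.* Start from $W=V$. At stage $k=1,\dots,k_*$, repeat the following step as long as possible. Take a component $P$ of the intersection of $W^c$ with a box of side at most $2^k$, such that at least two thirds of $\partial P$ leads to $W$, and add $P$ to $W$. Call the result $W_k$, and put $W_0=V$.

Each addition lowers $|\partial W|$ by at least $|\partial P|/3$. Thus
$$|\partial W_k|\le n,\qquad\sum_P|\partial P|\le3n,\qquad|P|\le2^k|\partial P|\ \text{ at stage }k .$$

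For $x\notin W_k$, let $P_j$ be the part of $W_k^c$ in the box of radius $j$ about $x$. If $j<2^{k-1}$, no component of $P_j$ can be added. Isoperimetry then gives $|P_{j+1}|-|P_j|\ge c|P_j|^{2/3}$. Hence $W_k^c$ fills a fraction at least $c$ of the box of radius $2^{k-1}$ about each of its points.

For $1\le k\le k_*$, let $V_k$ be the union of the $k$-cubes $D$ with $3D\subset W_k$.

For $k<k_*$, a cube of $V_k\setminus V_{k+1}$ lies in $W_{k+1}$ and within distance $C2^k$ of its complement. The density bound and isoperimetry place $c4^k$ edges of $\partial W_{k+1}$ near it. So there are at most $Cn4^{-k}$ such cubes. The same argument bounds the number of surface cubes of $V_k$.

For $k<k_*$, a cube of $V_{k+1}\setminus V_k$ lies next to a point $x\notin W_k$ whose box of radius $2^{k-1}$ is contained in $W_{k+1}$. Stage $k+1$ therefore added $c8^k$ sites near it. This gives $|V_{k+1}\setminus V_k|\le C2^k\sum|\partial P|$, with the sum taken over that stage.

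In the last step, the set removed or added has volume at most $C2^{k_*}n$, by the definition of $k_*$ and the density bound. Properties 1 and 2 follow.

The set $W$ is connected and is too large to fit in any of the boxes used. Hence each $P$ has connected complement, so $\partial P$ is connected and meets the previous boundary. All the $\partial W_k$ therefore lie in a set of at most $4n$ edges, with at most four components, within distance $Cn$ of $o$.

List the surface cubes of $V_k$ along walks covering this set. There are at most $Cn4^{-k}$ displacements, of total length at most $Cn$. Counting such lists, together with the exposed faces of each cube, gives property 3. ∎

The thermal entropy in $V$ must be controlled to surface precision. This requires a locality property, which will be proved by induction.

Call a region $R$ *admissible* if each axis-parallel line meets it in at most two intervals. Obtain $\sigma'$ from $\sigma$ by resampling the labels in $R$. Given both configurations, declare each $X$ meeting $R$ open, independently, with probability
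$$1-e^{-\Phi_X(\sigma)-\Phi_X(\sigma')-2\|\Phi_X\|}\le4\|\Phi_X\| .$$
A *cluster* is a component of the union of the open sets and $\{x:\sigma_x\neq\sigma'_x\}$. A closed set $X$ contributes a constant to the joint weight. Exchanging $\sigma$ and $\sigma'$ on the cluster of a given site therefore preserves the joint law.

**Property $\mathsf A(r)$.** For each admissible $R$ in a box of side at most $r$, each $x\in R$ and each $j\ge1$, the cluster of $x$ contains a site of $R$ at distance at least $j$ from $x$ with probability at most $j^{-8}$.

**Lemma 6.** *Assume $\mathsf A(r)$, and fix $n$ and $o$. Outside an event of probability $e^{-c\sqrt\kappa\,n^{1/4}}$,*
$$\log Z_V\ge\mathcal R(V)-C(\kappa+b\kappa^{1/4})n$$
*for all cuts with $|\partial V|=n$, with $o$ on the smaller side, and with $2^{k_*}\le r$.*

*Proof.* Order the sites by interleaving the binary digits of their coordinates. Dyadic cubes are then intervals of the order, and the order increases along each axis. Write $\sigma_{<x}$ and $\sigma_{<D}$ for the earlier labels, and put
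$$y_x=-\log P_J(\sigma_x|\sigma_{<x}),\qquad e_x=\tfrac12\sum_{e\ni x}U_e+\sum_{X\ni x}\Phi_X/|X| .$$

*Step 1: an additive functional.* For any fixed $U$, with probability at least $1-2e^{-t}$,
$$\sum_{x\in U}y_x\le-\log P_J(\sigma_U|\sigma_{U^c})+2\kappa|\partial U|+2t .\tag{3.5}$$
To see this, let $U'$ be the set of outside neighbors of $U$, and let $U''$ be the remaining sites. The product $\prod_{x\in U''}P_J(\sigma_x|\sigma_{<x})$ sums to one over $\sigma_{U''}$. Markov's inequality therefore gives
$$\sum_{U''}y_x\ge-\log P_J(\sigma_{U''}|\sigma_{U\cup U'})-t$$
except with probability $e^{-t}$. Also $P_J(\sigma_{U'})\ge e^{-\kappa|U'|-t}$ except with probability $e^{-t}$. Subtract from $\sum_xy_x=-\log P_J(\sigma)$ and use the approximate Markov property to obtain (3.5).

Now $\log Z_V=\Psi_V(\sigma)-\log P_J(\sigma_V|\sigma_{V^c})+O(\eta n)$. Apply (3.5) with $t=\sqrt\kappa\,n$, apply (3.1) to $\sum_{\partial V}U_e$, and take a union bound over the $C^n$ cuts. It then suffices to prove $f(V)\ge-C(\kappa+b\kappa^{1/4})n$, where
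$$f(U)=\sum_{x\in U}(e_x+y_x)-p|U|-F(U).$$
Since $f(\emptyset)=f(\mathbb T)=0$, we have $f(V)=\sum_k\{f(V_k)-f(V_{k+1})\}$. Call the $k$-cubes of $V_k\setminus V_{k+1}$ *positive* and those of $V_{k+1}\setminus V_k$ *negative*.

*Step 2: local replacements.* Define
$$Y^+_D=-\log P_J(\sigma_D|\sigma_{<D},\sigma_{(3D)^c}),\qquad Y^-_D=-\log P_J(\sigma_D|\sigma_{D^c}).$$
Deleting the terms $\Phi_X$ with $X\not\subset5D$ changes $Y^\pm_D$ and $\sum_De_x$ by at most $C$. After this deletion they depend only on $5D$, and their gradients are at most $Cb$ per edge. We make the deletion from now on. Its total cost is $Cn$.

Split each family of cubes into $8^3$ classes in which the enlargements $5D$ are disjoint. For a positive class,
$$\mathbb E\exp\sum_D\Big(Y_D^+-\sum_{x\in D}y_x-C\Big)\le1 .$$
Indeed, take the last cube $D$ of the class and condition on $J$, $\sigma_{<D}$ and $\sigma_{(3D)^c}$. The other factors are then fixed, and the factor of $D$ has mean at most one. Repeat with the remaining cubes. Thus $\sum_D\sum_{x\in D}y_x\ge\sum_D(Y^+_D-C)-t$ except with probability $e^{-t}$.

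For a negative class, (3.5) and the approximate Markov property give
$$\sum_D\sum_{x\in D}y_x\le\sum_D(Y_D^-+C\kappa4^k)+2t$$
except with probability $2e^{-t}$. Take $t=\sqrt\kappa\,n2^{-3k/2}$ at level $k$. By Lemma 5, all these errors total at most $C\kappa n$.

*Step 3: fluctuations.* At level $k$, the sum of the local functions has squared gradient at most $Cb^22^kn$. The increment $F(V_k)-F(V_{k+1})$ is the difference of two terms of the form $F(U)-F(V_k\cap V_{k+1})$. Given the couplings inside the intersection, each term has mean zero and obeys the same gradient bound.

By (3.1), deviations larger than $b\kappa^{1/4}n2^{-k/4}$ have probability at most $C\exp(-c\sqrt\kappa\,n2^{-3k/2})$. This bound, and those of Step 2, beat the count in Lemma 5, because $2^k\le C\sqrt n$ implies $n2^{-3k/2}\ge cn^{1/4}$. A union bound therefore replaces all local functions and increments by their means, at total cost $Cb\kappa^{1/4}n$. This step is where three dimensions are needed.

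*Step 4: means.* The energy terms have mean $p-s$ per site. Write $V_\infty=V_{k_*+1}$. It remains to show
$$\sum_{\rm positive}\mathbb EY^+_D-\sum_{\rm negative}\mathbb EY_D^-\ge s(|V|-|V_\infty|)-C\kappa n .\tag{3.6}$$

Partition $\mathbb T$ into blocks of side $2^{k_*}$. If $V$ is the smaller side, shift the partition so that at most $3|V|2^{-k_*}\le Cn$ edges inside $V$ join different blocks. Let $h_x$ be the entropy of $\sigma_x$ given $J$, $\sigma_{<x}$ and all labels outside the block of $x$.

Applying (3.3) block by block gives
$$\sum_Dh_x\ge s|D|-C\kappa4^k$$
for each $k$-cube with $k\le k_*$. If $V$ is the smaller side, it also gives $\sum_Vh_x\ge s|V|-C\kappa n$. If instead $V^c$ is smaller, then $h_x\le\mathbb Ey_x$, together with (3.5) and (3.2), gives $\sum_{V^c}h_x\le s|V^c|+C\kappa n$.

For a negative cube, (3.2) yields $\mathbb EY^-_D\le\sum_Dh_x+C\kappa4^k$.

For $x$ in a positive cube, let $R$ be the block of $x$ with the earlier sites removed. This region is admissible. Resample it and exchange the cluster of $x$. By $\mathsf A(r)$, the exchange alters labels outside $3D$ with probability at most $2^{-8k}$.

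Jointly with $J$ and the labels of $\sigma$ outside $R\cap3D$, the variables $\sigma_x$ and $\sigma'_x$ thus have laws within total variation distance $2^{-8k}$. Fano's inequality gives
$$H(\sigma_x|\sigma_{<x},\sigma_{(3D)^c},J)\ge h_x-C\kappa2^{-4k}.$$
Summing over $D$, we get $\mathbb EY_D^+\ge\sum_Dh_x-C\kappa$.

The sums of $h_x$ now telescope to $\sum_Vh_x-\sum_{V_\infty}h_x$. By Lemma 5 the errors total at most $C\kappa n$. This proves (3.6). ∎

### 3.5. Chiral-glass order

Combine Lemmas 3, 4 and 6, taking a union bound over cuts in Lemma 4. Fix $M$ large and then take $\kappa$ large. Under $\mathsf A(r)$, outside an event of probability $e^{-c\sqrt\kappa n^{1/4}}$, all the cuts in Lemma 6 satisfy
$$Z_V^{\ne}/Z_V\le e^{-10\kappa n}.\tag{3.7}$$

**Lemma 7.** *Property $\mathsf A(r)$ holds for all $r\le L/16$. For the regions $R$ in that property, $\mathbb P(\sigma'_x\neq\sigma_x)\le\epsilon_0$, where $\epsilon_0=e^{-c\sqrt\kappa}$. For two independent replicas and any sites $x,y$,*
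$$\mathbb P(\sigma_x=\sigma_x',\ \sigma_y\ne\sigma'_y)\le\epsilon_0 .\tag{3.8}$$

*Proof.* Property $\mathsf A(1)$ is trivial. Let $R$ lie in a box of side $r$, and assume $\mathsf A(r')$ for $r'=\max(1,r-1)$.

Except with probability $C\eta r^{-8}$, every open set stays in the concentric box of side $3r$. If $x$ belongs to a cluster, fill the holes of that cluster to obtain a cut $V$. Each axis-parallel line meeting $V$ contains at least two edges of $\partial V$. Hence $\rho\le r/2$, and (3.7) applies.

We have $\sigma'_A=\sigma_A$. The inner endpoint of each edge of $\partial V$ either lies in an open set, or lies in $R$ and is a site of disagreement. For a fixed $V$, property 3 of Lemma 2 and Markov's exponential inequality show that more than $n/\sqrt\kappa$ edges are of the first kind with probability at most $e^{-c\sqrt\kappa n}$.

The cut may contain sites that were not resampled. Let $\Pi$ be those sites of $V\setminus R$ that are adjacent to $V\cap R$. Admissibility gives $|\Pi|\le2n$. Hence $P_J(\sigma_\Pi|\sigma_{V^c})\ge e^{-3\kappa n}$ except with probability $e^{-\kappa n}$.

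Now condition on $\sigma$, on $J$, and on $\sigma'_{V^c}$ with $\sigma'_A=\sigma_A$. By the approximate Markov property, the probability that all but $n/\sqrt\kappa$ edges have a disagreeing inner endpoint in $R$ is at most
$$e^{C\eta n}\,\frac{Z^{\ne}_V}{Z_V\,P_J(\sigma_\Pi|\sigma_{V^c})}\le e^{-6\kappa n}.$$
Summing over the $C^n$ cuts, the filled cluster has boundary size $n$ with probability at most $Ce^{-c\sqrt\kappa n^{1/4}}$.

A cluster reaching distance $j$ has $n\ge j$, and only $j\le r$ matters. Summing over $n$ proves $\mathsf A(r)$ and the bound on $\mathbb P(\sigma'_x\ne\sigma_x)$.

Finally, suppose the event in (3.8) occurs. Remove the component of $x$ in the agreement set, and let $V$ be the component of $y$ in what remains. This is a cut with $\sigma'_A=\sigma_A$ and with no exceptional edges. Either $x$ or $y$ is on its smaller side. Given $\sigma$ and $J$, these boundary conditions have probability at most $e^{C\eta n}Z_V^{\ne}/Z_V$. Property $\mathsf A(L/64)$ is now available, so (3.7) applies to every cut. Summing proves (3.8). ∎

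Take $R=B$ in Lemma 7. Then
$$\mathbb E\big(\mathbb E[\tau_0|\sigma_{B^c},J]\big)^2=\mathbb E\tau_0\tau_0'\ge1-2\epsilon_0 .$$
Conditioning on all outside spins, rather than only their labels, can only increase this mean square. Property 4 of Lemma 2 then gives $q^{\rm EA}_{\rm CG}\ge1-\delta$ for large $Q$ and small $\eta$.

At high temperature the bounded couplings satisfy Dobrushin's uniqueness condition, so $q^{\rm EA}_{\rm CG}=0$. This proves the static part of (b).

### 3.6. Chiral-overlap distribution

For independent replicas, let $\alpha_\pm$ be the fraction of sites with $\sigma'_x=(\pm\tau_x,a_x)$. Inequality (3.8) and inversion symmetry give $\mathbb E\alpha_\pm(1-\alpha_\pm)\le\epsilon_0$. Thus, except with probability $O(\sqrt{\epsilon_0})$, the pair $(\alpha_+,\alpha_-)$ is within $O(\sqrt{\epsilon_0})$ of $(1,0)$, $(0,1)$ or $(0,0)$.

The third case has weight $m+O(\sqrt{\epsilon_0})$, where $m=\mathbb P(a_x\neq a_x')$. The first two cases have equal weight.

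We next estimate $m$. By (3.8), the replicas use the same entry on a given edge with probability $1-m+O(\epsilon_0)$. Replace that one table by $\Gamma_e$, drop the terms $\Phi_X$ containing the edge, and integrate by parts. This gives
$$u=b^2\big(m+O(\epsilon_0)\big)+o(1),$$
where $o(1)\to0$ as $\eta\to0$, uniformly in $L$.

On one hand, $u\le\mathbb E\max U_e\le Cb\sqrt\kappa$. On the other hand, fix the labels on the odd sublattice and optimize each even label. This shows that $p\ge cb\sqrt\kappa$, so $3u\ge cb\sqrt\kappa-\kappa-\eta$. For large $M$, and then large $Q$, we conclude that
$$c/M\le m\le C/M\le1/4 .$$

It remains to identify the overlap. By property 4 of Lemma 2, $q_\chi$ differs in mean by at most $2\eta$ from
$$\alpha_+-\alpha_-+\frac1N\sum_{x:\,a_x\ne a'_x}\tau_x\tau'_x .$$

If all $\Phi_X$ are deleted, there is an additional symmetry. Reversing the couplings of the odd ports of selector $a$ in cell $x$ exchanges the labels $(\tau,a)$ and $(-\tau,a)$ and changes no other label. Given the selectors of both replicas, the signs in the last sum are then independent and fair.

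Restoring the $\Phi_X$ changes probabilities by a factor at most $e^{4\eta N}$. By Hoeffding's inequality, the last term exceeds $\delta/2$ in modulus with probability at most $2e^{(4\eta-\delta^2/8)N}$, which tends to zero for small $\eta$. This proves (c), with $m_0=c/2M$.

## 4. Dynamical properties

Let $\mathcal L$ be the heat-bath generator, and let $\mathcal L_B$ be the generator that updates only spins in $B$. Both are self-adjoint in the Gibbs measure, and $-\mathcal L\ge-\mathcal L_B\ge0$.

For the chirality, the spectral theorem gives
$$\langle\chi_0\,e^{t\mathcal L_B}\chi_0\rangle\ge\big\langle\langle\chi_0\rangle_B^2\big\rangle .$$
Run the two dynamics with the same clocks and random numbers. They agree at the center of cell $0$ unless a chain of successive updates reaches it from outside $B$ by time $t$. The interaction graph has bounded degree, so the probability of such a chain tends to zero as $B$ grows, uniformly in $L$. Hence $\liminf_LC_\chi(t)\ge q^{\rm EA}_{\rm CG}$ for every $t$. This completes (b).

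For a component $f$ of the spin $\mathbf S_i$, use $e^{-z}\le(1+z)^{-1}$ and the operator inequality above:
$$\langle f\,e^{t\mathcal L}f\rangle\le\langle f\,(1-t\mathcal L_B)^{-1}f\rangle\le\big\langle\langle f\rangle_B^2\big\rangle+\frac1{1+t\gamma_B}.$$
Here $\gamma_B$ is a lower bound on the spectral gap in $B$. It is positive at each $T>0$, uniformly in the couplings and the outside spins, because the conditional measure is a bounded perturbation of a product measure.

By Section 3.1, the first term tends to zero as $B$ grows. Letting $t\to\infty$ and then enlarging $B$ shows that $\sup_LC_s(t)\to0$. This completes (a) and the proof of the theorem.

## 5. Conclusion

We have proved that a periodic three-dimensional Heisenberg spin glass, with finite-range bilinear exchange and independent symmetric couplings between cells, can have chiral-glass order at positive temperature and no spin-glass order at any positive temperature. Its spin correlation length stays bounded even as $T\to0$. In the ordered interval the chiral overlap is concentrated near $0$ and $\pm1$, as expected for one-step replica-symmetry breaking. The spin and chirality autocorrelations separate in the way reported in [2].

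The result has definite limits. The cell is designed, and its internal couplings are not random. Chiral order is established in an interval around $T=1$, not down to $T=0$. The three peaks are located only to the prescribed accuracy $\delta$. Critical exponents, aging after a quench, and the nearest-neighbor Gaussian model are not treated.
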